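\documentclass[11pt, leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{example}[tw]{Example}

\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\QG}{\mathbb G}
\newcommand{\QH}{\mathbb H}
\newcommand{\hG}{\widehat{\mathbb G}}
\newcommand{\Pol}{\textup{Pol}}
\newcommand{\Irr}{\textup{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\textup{id}}
\newcommand{\Cou}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cF}{\mathcal F}
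\newcommand{\cL}{\mathcal L}

\numberwithin{equation}{section}

\begin{document}

\title[Heat kernels for Gaussian generating functionals]{Heat kernels for Gaussian generating functionals on compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regularity of Gaussian convolution semigroups, Sch\"urmann's analogues of Brownian motions, on an arbitrary compact matrix quantum group $\QG$. We prove that a Gaussian semigroup which has densities at all positive times, or merely compact Markov operators, is a diffusion on a classical compact Lie group of finite index in $\QG$. This determines all compact matrix quantum groups carrying a Gaussian heat kernel. If $\QG$ is not coamenable, we prove that every Gaussian state is singular with respect to the Haar state, and to every other state of the reduced C$^*$-algebra. In particular no Gaussian process on $U_F^+$ ($d\geq 2$) or $O_F^+$ ($d\geq3$) has a density at any time, and none approaches equilibrium in total variation. The main tool for the second result is a subexponential growth estimate for the Fock space representation of a Gaussian process.
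\end{abstract}

\maketitle

\section*{Introduction}

A Brownian motion on a compact Lie group is studied above all through its heat kernel. The kernel can exist even when the noise spans only a few directions: by a theorem of Siebert \cite{Sie}, a Gaussian semigroup on a connected Lie group has densities exactly when an associated differential operator is hypoelliptic, and this is decided by H\"ormander's bracket condition. Gaussian heat kernels exist also on many infinite-dimensional compact groups, see the survey \cite{BS}.

The theory of L\'evy processes on $^*$-bialgebras \cite{ASW,Sch} provides a notion of a Gaussian process on any compact quantum group. The first examples offered little beyond the classical ones. On $SU_q(2)$ all Gaussian processes live on the circle \cite{SS}, and on quantum permutation groups they are all trivial \cite{FKS}. The situation changed when Das, Franz, Kula and Skalski \cite{DFKS} determined which cocycles on the free quantum groups $U_d^+$ and $O_d^+$ admit generating functionals, and found a noncommutative Gaussian process on $O_4^+$. Franz, Freslon and Skalski then showed that the smallest quantum subgroup supporting all Gaussian processes is always of Kac type, and that for $U_d^+$ ($d\geq2$) and $O_d^+$ ($d\geq4$) it is neither classical nor cocommutative \cite{FFS1}. In \cite{FFS2} they described all Gaussian generating functionals on these quantum groups.

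A noncommutative Gaussian process resembles a hypoelliptic diffusion. Its cocycle factors through the classical part of the quantum group, but admits no generating functional there. The generating functional therefore has to push the process into genuinely quantum directions, and it is natural to ask for a quantum H\"ormander theorem which would produce a heat kernel in this way. Such a kernel would be useful. Generating functionals serve as Laplacians in the construction of Dirac operators \cite{CFK}, compact convolution semigroups detect the Haagerup property \cite{DFSW}, and densities are the basis of mixing estimates \cite{FTW,Del}. The processes which play the role of Brownian motion on $O_d^+$ and $U_d^+$ in these works are not Gaussian.

In this paper we show that there is no such theorem. Section \ref{sec-heat} treats an arbitrary compact matrix quantum group $\QG$. We prove that a Gaussian semigroup with compact Markov operators, in particular one with densities at all positive times, is commutative. It follows that $\QG$ carries a Gaussian heat kernel if and only if the identity component of its classical part has finite index, see Theorem \ref{thm-heat}. The proof rests on an exact formula for the action of a generating functional on `conjugates' of an invariant vector. It is modelled on the classical relation between finite conjugacy classes and the centre of a group von Neumann algebra. Part of it applies to all L\'evy processes: if $\QG$ is of Kac type and $L^\infty(\QG)$ is a factor, then a generating functional whose representation and cocycle factor through a proper quantum subgroup cannot have compact resolvent (Theorem \ref{thm-factor}).

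These arguments concern small times, and do not exclude that a density appears after a while. This does happen for the non-Gaussian Brownian motion on $O_d^+$ studied in \cite{FTW}. In Section \ref{sec-singular} we prove that it never happens for a Gaussian process on a non-coamenable quantum group. At every time its law is singular with respect to all states of the reduced C$^*$-algebra, see Theorem \ref{thm-singular}. This covers all the non-coamenable universal quantum groups (Corollary \ref{cor-universal}). The reason is a growth estimate, Proposition \ref{prop-growth}. After $m$ steps, the random walk started at the vacuum in the Fock space of the process is concentrated on a subspace of dimension $\exp(O(m^{3/4}\log m))$. We then use the familiar principle, going back to Kesten and Avez \cite{Kes,Ave}, that a random walk which spreads subexponentially has spectral radius one.

One case is not settled here. For a coamenable quantum group we exclude noncommutative Gaussian processes with densities at all positive times, but not those which might acquire a density only at large times.

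\section{Notations and preliminaries}\label{sec-prelim}

\subsection{Compact matrix quantum groups}

We refer to \cite{NT} for the general theory. Throughout, $\QG$ is a compact matrix quantum group and $A=\Pol(\QG)$ is its Hopf $^*$-algebra, with comultiplication $\Delta$, counit $\Cou$, antipode $S$ and Haar state $h$. The universal and reduced completions are $C^u(\QG)$ and $C_r(\QG)$, and $L^\infty(\QG)=C_r(\QG)''$. Scalar products are linear on the right. We write $\tr$ for the normalised trace on matrices and $\|Y\|_2=\tr(Y^*Y)^{1/2}$.

A \emph{representation of $\QG$} is always finite-dimensional and unitary, $v=(v_{ij})\in B(H_v)\ot A$. Its character is $\chi_v$. The tensor product $v\ot w$ has entries $v_{ij}w_{kl}$, and $\bar v=(v_{ij}^*)$. If $\QG$ is of Kac type, then $h$ is a trace and each $\bar v$ is unitary. We fix a fundamental representation $u$ which is equivalent to its conjugate, and put $N=\dim u$. Thus $\chi_u=\chi_u^*$.

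For a linear functional $x$ on $A$ put $x(v)=(\id\ot x)(v)\in B(H_v)$. This identifies the convolution algebra of all linear functionals with $\prod_{\alpha\in\Irr(\QG)}B(H_\alpha)$. The bounded families form $\ell^\infty(\hG)$, and those with $\|x(\alpha)\|\to0$ form $c_0(\hG)$. For a finite set $E\subset\Irr(\QG)$ we denote by $p_E\in c_0(\hG)$ the corresponding central projection.

A $^*$-representation of $A$ is \emph{tempered} if it extends to $C_r(\QG)$. We will use the following form of Kesten's criterion \cite[Theorem 6.1]{Ban99}: $\QG$ is coamenable if and only if $N$ belongs to the spectrum of $\chi_u$ in $C_r(\QG)$. All the moments $h(\chi_u^k)$ are nonnegative and $h$ is faithful on $C_r(\QG)$, so the norm of $\chi_u$ belongs to this spectrum. Hence
\begin{equation}\label{eq-kesten}
\|\chi_u\|_{C_r(\QG)}<N\quad\text{if $\QG$ is not coamenable.}
\end{equation}

\begin{deft}
A state on $A$ \emph{has a density} if it extends to a normal state on $L^\infty(\QG)$. It is \emph{purely non-tempered} if its GNS representation has no nonzero tempered subrepresentation.
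\end{deft}

A state with a density belongs to $c_0(\hG)$, being a norm limit of the finitely supported functionals $h(b\,\cdot)$, $b\in A$. The GNS representation of a purely non-tempered state $\mu$ is disjoint from that of any state $\nu$ of $C_r(\QG)$. So $\mu$ and $\nu$ are mutually singular, that is, $\|\mu-\nu\|=2$ in $C^u(\QG)^*$.

\subsection{Generating functionals}

A generating functional is a hermitian linear map $\psi:A\to\bc$ with $\psi(1)=0$ and $\psi(a^*a)\geq0$ for $a\in\ker\Cou$. It determines a convolution semigroup of states $(\mu_t)_{t\geq0}$ by $\mu_t(v)=e^{t\psi(v)}$, and a Sch\"urmann triple $(\rho,\eta,\psi)$, see \cite{Sch}. Here $\rho$ is a $^*$-representation of $A$ and
\begin{equation}\label{eq-triple}
\eta(ab)=\rho(a)\eta(b)+\eta(a)\Cou(b),\qquad
\psi(ab)=\psi(a)\Cou(b)+\Cou(a)\psi(b)+\la\eta(a^*),\eta(b)\ra .
\end{equation}
The matrices $\mu_t(v)$ are contractions, so the resolvent $R=(\Cou-\psi)^{-1}=\int_0^\infty e^{-t}\mu_t\,dt$ belongs to $\ell^\infty(\hG)$.

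\begin{deft}
The semigroup $(\mu_t)$ is \emph{compact} if $\mu_t\in c_0(\hG)$ for all $t>0$. The functional $\psi$ has \emph{compact resolvent} if $R\in c_0(\hG)$.
\end{deft}

The Markov operators on $L^2(\QG)$ are block diagonal with blocks given by the $\mu_t(\alpha)$, which explains the names. A semigroup with densities for all $t>0$ is compact. By dominated convergence, the generating functional of a compact semigroup has compact resolvent. If $\psi$ factors through a quantum subgroup $\QH$, then both compactness properties pass to $\QH$, because each irreducible representation of $\QH$ is contained in the restriction of one of $\QG$.

\subsection{Gaussian functionals}

The characters of $A$ form a closed subgroup of $U(N)$. We denote by $K$ its identity component and by $\fg$ its Lie algebra. The elements of $\fg$ are the hermitian functionals $X$ with $X(ab)=X(a)\Cou(b)+\Cou(a)X(b)$, and the bracket is the commutator for convolution. Every functional $\delta$ satisfying this Leibniz rule lies in $\fg+i\fg$. Applying it to $v^*v=1$ gives
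\begin{equation}\label{eq-derivation}
\delta(v_{ij}^*)=-\delta(v_{ji}),\qquad\text{and in particular}\quad \tr\delta(u)=0 .
\end{equation}
So $X(v)$ is skew-adjoint for $X\in\fg$. We fix a basis $(X_p)$ of $\fg$ which is orthonormal for the invariant scalar product $\tr(X(u)^*Y(u))$. A vector $z\in H_v$ is $K$-invariant if and only if $X(v)z=0$ for all $X\in\fg$. We say that $K$ has \emph{finite index} in $\QG$ if only finitely many $\alpha\in\Irr(\QG)$ have a nonzero $K$-invariant vector, that is, if $\Pol(\QG/K)$ is finite-dimensional.

A generating functional $\psi$ is \emph{Gaussian} if $\rho=\Cou(\cdot)\id$. The $\mu_t$ are then called Gaussian states. In this case the range of $\eta$ is spanned by the $\eta(u_{ij})$, so we may take it to be $\bc^r$. The components $\eta_1,\dots,\eta_r$ lie in $\fg+i\fg$, so $\rho$ and $\eta$ factor through $K$. Moreover
\[
\la\eta(a^*),\eta(b)\ra=\sum_{p,q}c_{pq}X_p(a)X_q(b)
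\]
for a positive semidefinite matrix $(c_{pq})$. We write $c_{pq}=g_{pq}+i\omega_{pq}$, with $(g_{pq})$ real symmetric and $(\omega_{pq})$ real antisymmetric, and call
\[
\omega=\sum_{p,q}\omega_{pq}X_p\ot X_q\in\Lambda^2\fg
\]
the \emph{area form} of $\psi$. We put $\omega(v,w)=\sum_{p,q}\omega_{pq}X_p(v)\ot X_q(w)$.

Superscripts in brackets will indicate the tensor legs on which an operator acts. By \eqref{eq-triple}, \eqref{eq-derivation} and induction,
\begin{equation}\label{eq-legs}
\begin{split}
\psi(v_1\ot\dots\ot v_k)&=\sum_i\psi(v_i)^{(i)}+\sum_{i<j}\sum_{p,q}c_{pq}X_p(v_i)^{(i)}X_q(v_j)^{(j)}\\
&=\sum_i\psi(v_i)^{(i)}-\sum_{i<j}\sum_b\big(\eta_b(v_i)^*\big)^{(i)}\eta_b(v_j)^{(j)} .
\end{split}
\end{equation}
Applying $\psi$ to $v^*v=1$ gives
\begin{equation}\label{eq-dissipative}
\psi(v)+\psi(v)^*=-\sum_b\eta_b(v)^*\eta_b(v).
\end{equation}
The hermitian functional $\psi_0=\psi-\frac12\sum_{p,q}g_{pq}X_p*X_q$ satisfies
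\begin{equation}\label{eq-psi0}
\psi_0(v\ot w)=\psi_0(v)\ot1+1\ot\psi_0(w)+i\omega(v,w).
\end{equation}
If $\omega=0$, then $\psi_0\in\fg$, and $\psi$ is the generator of an ordinary diffusion on $K$. We then call $\psi$ \emph{classical}. If $\omega\neq0$, then $\psi$ is not a trace and does not factor through any classical subgroup.

Finally we recall a result which will be used in both of the following sections.

\begin{tw}\cite[Theorem 3.11]{FFS1}\label{thm-kac}
Every Gaussian generating functional on $\QG$ factors through the maximal quantum subgroup of Kac type.
\end{tw}

This subgroup has the same characters as $\QG$, hence the same $K$ and $\fg$.

\section{Compact semigroups and heat kernels}\label{sec-heat}

\subsection{Conjugation on the dual}

Throughout this subsection $\QG$ is of Kac type. Let $w$ be a representation of $\QG$, let $m\geq0$ and put $v=u^{\ot m}$. We define $w_m=\bar v\ot w\ot v$ and an isometry
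\[
J_m:H_w\to H_{w_m},\qquad J_mz=N^{-m/2}\sum_I\bar e_I\ot z\ot e_I,
\]
where $(e_I)$ is the standard basis of $H_v$. The vector $\sum_I\bar e_I\ot e_I$ is invariant for $\bar v\ot v$, but $J_m$ is in general not an intertwiner.

\begin{deft}
We denote by $W_w$ the subspace of those $z\in H_w$ for which there is a finite set $E\subset\Irr(\QG)$ with $p_E(w_m)J_mz=J_mz$ for all $m\geq0$.
\end{deft}

If $\QG$ is the dual of a discrete group and $w$ is an element of that group, then $W_w\neq0$ means that $w$ has a finite conjugacy class.

For a functional $x$ on $A$ define
\[
(Qx)(a)=\frac1N\sum_{i,k}x(u_{ki}^*au_{ki}),\qquad a\in A .
\]
Then $(Q^mx)(w)=J_m^*x(w_m)J_m$, so $Q$ is a unital completely positive map on $\ell^\infty(\hG)$. Let $\hat h(x)=\sum_\alpha\dim(\alpha)\Tr x(\alpha)$ be the Haar weight of $\hG$, and let $\ell^2(\hG)\subset c_0(\hG)$ consist of the elements with $\hat h(x^*x)<\infty$.

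\begin{lem}\label{lem-Q}
The map $Q$ is a contraction on $\ell^2(\hG)$. If $y\in\ell^2(\hG)$ is self-adjoint and $Qy=y$, then the range of $y(w)$ is contained in $W_w$ for every $w$.
\end{lem}

\begin{proof}
The finitely supported functionals are those of the form $x=h(b\,\cdot)$, $b\in A$. By the orthogonality relations $\hat h(x)=\Cou(b)$ and $\hat h(x^*x)=h(b^*b)$. Since $h$ is a trace,
\begin{equation}\label{eq-Qb}
Qx=h(b'\,\cdot),\qquad b'=\frac1N\sum_{i,k}u_{ki}bu_{ki}^* .
\end{equation}
As $\Cou(b')=\Cou(b)$, we have $\hat h(Qx)=\hat h(x)$. Each block of $Qx$ depends on finitely many blocks of $x$, so by monotone convergence this equality holds for all positive $x\in\ell^\infty(\hG)$. The Schwarz inequality now shows that $Q$ is a contraction on $\ell^2(\hG)$.

Let $y$ be as in the statement. Then $Q^m(y^2)\geq y^2$, and both sides have the same finite weight, so they are equal. Therefore
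\[
\big(y(w_m)J_m-J_my(w)\big)^*\big(y(w_m)J_m-J_my(w)\big)=\big(Q^m(y^2)-y^2\big)(w)=0 .
\]
If $y(w)z=\lambda z$ with $\lambda\neq0$, it follows that $y(w_m)J_mz=\lambda J_mz$ for all $m$. Hence $J_mz$ is supported on the finite set $\{\alpha:\|y(\alpha)\|\geq|\lambda|\}$, and $z\in W_w$.
\end{proof}

The next result does not assume that $\psi$ is Gaussian.

\begin{prop}\label{prop-FC}
Let $(\rho,\eta,\psi)$ be a Sch\"urmann triple such that $\rho$ and $\eta$ factor through a quantum subgroup $\QH\subset\QG$, and suppose that $\psi$ has compact resolvent. Let $z\in H_w$ be an $\QH$-invariant unit vector. Then for each $\delta>0$ there is $y\in\ell^2(\hG)$ with
\[
0\leq y\leq1,\qquad Qy=y,\qquad\la z,y(w)z\ra\geq1-\delta .
\]
In particular $z\in W_w$.
\end{prop}

\begin{proof}
Let $b$ be a coefficient of $w$ of the form $\sum_l w_{kl}z_l$. Its restriction to $\QH$ is scalar, so $\rho(b)=\Cou(b)\id$ and $\eta(b)=\eta(b^*)=0$. By \eqref{eq-triple},
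\[
\psi(aba')=\Cou(b)\psi(aa')+\Cou(aa')\psi(b),\qquad a,a'\in A .
\]
Put $v=u^{\ot m}$, take $a=v_{I'I}^*$ and $a'=v_{I''I}$, and sum over $I$. Since $\bar vv^t=1$ and $\psi(1)=0$, we obtain
\[
\psi(w_m)J_mz=J_m\psi(w)z .
\]
Thus $J_mz=R(w_m)J_m(z-\psi(w)z)$. As $R\in c_0(\hG)$, there is a finite set $E$ such that $\|(1-p_E(w_m))J_mz\|^2\leq\delta$ for all $m$. In other words,
\[
\la z,(Q^mp_E)(w)z\ra\geq1-\delta,\qquad m\geq0 .
\]
By Lemma \ref{lem-Q} and the mean ergodic theorem, the Ces\`aro means of the $Q^mp_E$ converge in $\ell^2(\hG)$ to a fixed point $y$ of $Q$. It has the required properties.

By Lemma \ref{lem-Q} again, $y(w)$ is dominated by the projection onto $W_w$. So $z$ is within $\sqrt\delta$ of $W_w$, and $\delta$ is arbitrary.
\end{proof}

\begin{tw}\label{thm-factor}
Let $\QG$ be of Kac type and suppose that $L^\infty(\QG)$ is a factor. If a generating functional $\psi$ has compact resolvent, then its representation $\rho$ and cocycle $\eta$ do not both factor through one proper quantum subgroup of $\QG$.
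\end{tw}

\begin{proof}
The map $b\mapsto h(b\,\cdot)$ extends to a unitary from $L^2(\QG)$ onto $\ell^2(\hG)$. By \eqref{eq-Qb}, a fixed point of $Q$ corresponds to a vector $b$ with
\[
\sum_{i,k}\|u_{ki}b-bu_{ki}\|^2=2N\|b\|^2-2N\operatorname{Re}\la b,b'\ra=0 .
\]
Such a vector is central, hence scalar. So all fixed points of $Q$ in $\ell^2(\hG)$ are supported on the trivial representation.

Suppose that $\rho$ and $\eta$ factor through $\QH$. By Proposition \ref{prop-FC}, every $\QH$-invariant vector in a representation of $\QG$ is $\QG$-invariant. The Haar state of $\QH$ therefore pulls back to $h$. Since $h$ is faithful on $A$, we get $\QH=\QG$.
\end{proof}

\subsection{The Gaussian case}

We first show that a Gaussian functional behaves on $W_w$ as if it were classical. Put $Y_p=\sum_q\omega_{pq}X_q$, so that $\omega=\sum_pX_p\ot Y_p$.

\begin{lem}\label{lem-W}
Let $\QG$ be of Kac type and let $\psi$ be Gaussian. Then $W_w$ is invariant under $\fg$ and under $\psi(w)$, and it is annihilated by all the $Y_p(w)$.
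\end{lem}

\begin{proof}
Let $v=u^{\ot m}$ and $z\in H_w$, and regard $w_m$ as having three legs. By \eqref{eq-derivation},
\[
X(\bar v)^{(1)}J_mz=-X(v)^{(3)}J_mz,\qquad X\in\fg .
\]
Hence $X(w_m)J_m=J_mX(w)$, and $W_w$ is $\fg$-invariant.

Now apply \eqref{eq-legs} to $w_m$. The terms which involve only the outer legs add up to $\psi(\bar v\ot v)^{(13)}$, which annihilates $J_mz$. The remaining terms give
\begin{equation}\label{eq-nested}
\psi(w_m)J_mz=J_m\psi(w)z-2i\sum_pX_p(v)^{(3)}J_mY_p(w)z .
\end{equation}
The $X_p(u)$ are traceless and orthonormal, so $\tr(X_p(v)^*X_q(v))=m\delta_{pq}$. The last term of \eqref{eq-nested} therefore has squared norm
\[
4m\sum_p\|Y_p(w)z\|^2 .
\]
Suppose that $z\in W_w$, with a corresponding finite set $E$. Then the left side of \eqref{eq-nested} is bounded by $\max_{\alpha\in E}\|\psi(\alpha)\|\,\|z\|$, independently of $m$. So $Y_p(w)z=0$ for all $p$. Consequently $J_m\psi(w)z=\psi(w_m)J_mz$ is supported on $E$, and $\psi(w)z\in W_w$.
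\end{proof}

The area form can be read off from a single $K$-invariant vector. For $\QG$ of Kac type put
\[
w^\times=\bar u\ot\bar u\ot u\ot u,\qquad z^\times=\frac1N\sum_{i,k}\bar e_i\ot\bar e_k\ot e_i\ot e_k .
\]
For $X\in\fg$ we have $X(\bar u)^{(1)}z^\times=-X(u)^{(3)}z^\times$ and $X(\bar u)^{(2)}z^\times=-X(u)^{(4)}z^\times$. So $z^\times$ is $K$-invariant. In \eqref{eq-legs} the terms involving only the legs $1,3$, or only the legs $2,4$, add up to operators annihilating $z^\times$. The pairs of legs $(1,2)$, $(1,4)$, $(2,3)$ and $(3,4)$ contribute $X_p(u)^{(3)}X_q(u)^{(4)}z^\times$ with the coefficients $c_{pq}$, $-c_{pq}$, $-c_{qp}$ and $c_{pq}$ respectively. Hence
\begin{equation}\label{eq-crossing}
\psi(w^\times)z^\times=2i\,\omega(u,u)^{(34)}z^\times .
\end{equation}
Note that the map $\tau\mapsto\tau(u,u)^{(34)}z^\times$ is injective on $\fg\ot\fg$.

\begin{prop}\label{prop-invariant}
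Let $\QG$ be of Kac type and let $\psi$ be Gaussian with compact resolvent. Then $\omega$ is invariant under the adjoint action of $\fg$. In each representation $w$, the operator $\psi(w)$ preserves the space of $K$-invariant vectors and is skew-adjoint on it.
\end{prop}

\begin{proof}
Let $\fn$ consist of the elements of $\fg$ which annihilate $W_{w^\times}$. By Lemma \ref{lem-W} it is an ideal containing all the $Y_p$. Since $\omega$ is antisymmetric, this gives $\omega\in\Lambda^2\fn$.

Proposition \ref{prop-FC}, applied with $\QH=K$, shows that $z^\times\in W_{w^\times}$. By Lemma \ref{lem-W} the vector \eqref{eq-crossing} lies in $W_{w^\times}$ as well. So for $Y\in\fn$
\[
0=Y(w^\times)\,\omega(u,u)^{(34)}z^\times=(\ad_Y\omega)(u,u)^{(34)}z^\times,
\]
and $\ad_Y\omega=0$. The orthogonal complement of $\fn$ is an ideal commuting with $\fn$, so it also annihilates $\omega$. Thus $\omega$ is $\fg$-invariant.

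Let $X\in\fg$. By \eqref{eq-psi0} and the invariance of $\omega$, the hermitian functional $[X,\psi_0]$ satisfies the Leibniz rule, so it belongs to $\fg$. If $z\in H_w$ is $K$-invariant, then $\psi(w)z=\psi_0(w)z$, and
\[
X(w)\psi(w)z=[X,\psi_0](w)z=0 .
\]
So $\psi(w)z$ is $K$-invariant. Skew-adjointness follows from \eqref{eq-dissipative}, as the $\eta_b(w)$ vanish on $K$-invariant vectors.
\end{proof}

We can now prove the main result of this section.

\begin{tw}\label{thm-heat}
Let $\QG$ be a compact matrix quantum group, and let $K$ be the identity component of its classical part. Every Gaussian generating functional on $\QG$ whose semigroup is compact is classical. Moreover the following conditions are equivalent:
\begin{itemize}
\item[(i)] there is a Gaussian semigroup on $\QG$ with densities for all $t>0$;
\item[(ii)] there is a compact Gaussian semigroup on $\QG$;
\item[(iii)] $K$ has finite index in $\QG$.
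\end{itemize}
\end{tw}

\begin{proof}
Let $\psi$ be Gaussian with a compact semigroup. To prove that $\omega=0$ we may assume, by Theorem \ref{thm-kac}, that $\QG$ is of Kac type. By Proposition \ref{prop-invariant}, $\|\mu_1(\alpha)\|=1$ whenever $\alpha$ has a nonzero $K$-invariant vector. There are therefore only finitely many such $\alpha$.

Let $\Lambda\subset i\br$ be the set of all eigenvalues of the operators $\psi(w)$ on $K$-invariant vectors, as $w$ runs over all representations. We have just seen that $\Lambda$ is finite. For $K$-invariant $z$ and $z'$, formula \eqref{eq-legs} gives
\[
\psi(w\ot w')(z\ot z')=\psi(w)z\ot z'+z\ot\psi(w')z' .
\]
So $\Lambda$ is closed under addition, which forces $\Lambda=\{0\}$. By skew-adjointness $\psi$ vanishes on all $K$-invariant vectors. In particular the vector \eqref{eq-crossing} is zero, and $\omega=0$.

\medskip
We return to a general $\QG$. The implication (i)$\Rightarrow$(ii) was noted in Section \ref{sec-prelim}.

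(ii)$\Rightarrow$(iii) By the first part the generating functional is classical, so the $\mu_t$ are probability measures on $K$ and fix all $K$-invariant vectors. By compactness such vectors occur in only finitely many irreducible representations.

(iii)$\Rightarrow$(i) Regard the Haar measure $h_K$ of $K$ as a state on $A$, and put $P=(\id\ot h_K)\circ\Delta$. This is a positive projection onto the finite-dimensional C$^*$-algebra $\Pol(\QG/K)$, with $h\circ P=h$ and $\Cou\circ P=h_K$. As $h$ is faithful on this algebra, $\Cou\leq Ch$ there for some constant $C$. Hence $h_K\leq Ch$ on $A$. The Gaussian functional $\frac12\sum_pX_p*X_p$ generates the heat semigroup of $K$, whose measures have bounded densities with respect to $h_K$. They are thus dominated by multiples of $h$, and so extend to normal states.
\end{proof}

Compactness of the resolvent alone does not imply that $\psi$ is classical.

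\begin{example}
Let $\QG$ be the dual of the Heisenberg-type group $\bz^3$ with the product
\[
(k,l,n)(k',l',n')=(k+k',\,l+l',\,n+n'+kl'-lk').
\]
The formulas $\eta(k,l,n)=k+il$ and $\psi(k,l,n)=-\frac12(k^2+l^2)-in$ define a Gaussian cocycle and its generating functional. Here $K$ is the two-dimensional torus, and $\omega$ is nonzero and invariant. The resolvent is compact because $|\psi|\to\infty$. On the other hand $|\mu_t(0,0,n)|=1$ for all $t$ and $n$.
\end{example}

\section{The non-coamenable case}\label{sec-singular}

Throughout this section we fix a Gaussian generating functional $\psi$ on $\QG$ and a time $t>0$. The letter $C$ denotes constants which depend only on $\psi$, $u$ and $t$. By Theorem \ref{thm-kac} all the $\mu_s$ and $\eta_b$ factor through a quantum subgroup of Kac type. We may therefore use the unitarity of $\bar v$ whenever we evaluate them.

\subsection{The Fock space realisation}

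We need only the vacuum vectors of Sch\"urmann's Fock space realisation \cite[Chapter 2]{Sch}, and these can be written down directly.

For an interval $I=[s_-,s_+]$ let $\Sigma_I$ be the set of finite sequences $\sigma=((s_1,b_1),\dots,(s_n,b_n))$ with $s_1<\dots<s_n$ in $I$ and $b_i\in\{1,\dots,r\}$. It carries the sum over $n$ and over the $b_i$ of the Lebesgue measures, the empty sequence having mass one. Then $\cF=L^2(\Sigma_{[0,t]})$ is the symmetric Fock space over $L^2([0,t];\bc^r)$, and the vacuum $\Omega$ is the indicator of the empty sequence. For a representation $v$ put
\[
V_I^v(\sigma)=\mu_{s_1-s_-}(v)\,\eta_{b_1}(v)\,\mu_{s_2-s_1}(v)\cdots\eta_{b_n}(v)\,\mu_{s_+-s_n}(v).
\]
This is the value at $v$ of a convolution product of functionals. So there is a linear map $\Psi$ from $A$ to functions on $\Sigma_{[0,t]}$ with $\Psi(v_{ij})(\sigma)=V^v_{[0,t]}(\sigma)_{ij}$. Note that $\Psi(1)=\Omega$.

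\begin{lem}\label{lem-fock}
The map $\Psi$ takes values in $\cF$, and $\la\Psi(a),\Psi(a')\ra=\mu_t(a^*a')$ for $a,a'\in A$. Further, for each representation $v$ and each $Y\in B(H_v)$,
\begin{equation}\label{eq-lindblad}
\int_{\Sigma_I}V_I^v(\sigma)^*\,Y\,V_I^v(\sigma)\,d\sigma=e^{|I|\cL_v}(Y),\qquad
\cL_v(Y)=\psi(v)^*Y+Y\psi(v)+\sum_b\eta_b(v)^*Y\eta_b(v),
\end{equation}
and
\begin{equation}\label{eq-biisometry}
\int_{\Sigma_I}V_I^v(\sigma)^*V_I^v(\sigma)\,d\sigma=1=\int_{\Sigma_I}V_I^v(\sigma)V_I^v(\sigma)^*\,d\sigma .
\end{equation}
The maps $e^{s\cL_v}$, $s\geq0$, are contractions for $\|\cdot\|_2$.
\end{lem}

\begin{proof}
The maps $\Theta_s(Y)=(\id\ot\mu_s)\big(v^*(Y\ot1)v\big)$ form a semigroup on $B(H_v)$. By \eqref{eq-triple} its generator is $\cL_v$. Expanding $e^{s\cL_v}$ in a Dyson series with respect to the last term of $\cL_v$ gives \eqref{eq-lindblad}. Taking for $Y$ a matrix unit, we obtain
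\[
\la\Psi(v_{ki}),\Psi(v_{lj})\ra=\mu_t(v_{ki}^*v_{lj}).
\]
Any two elements of $A$ are linear combinations of the coefficients of one representation, so the first claim follows.

The map $\Theta_s$ is completely positive. It is unital since $v^*v=1$, and trace-preserving since $\bar vv^t=1$. This gives \eqref{eq-biisometry}, and also contractivity, by the Schwarz inequality.
\end{proof}

We can thus realise the GNS representation $\pi$ of $\mu_t$ on the closure $\cF_0$ of $\Psi(A)$, with $\pi(a)\Omega=\Psi(a)$. Consider the map
\[
\Phi(T)=\frac1N\sum_{i,j}\pi(u_{ij})\,T\,\pi(u_{ij})^*,\qquad T\in B(\cF_0).
\]
It preserves the trace. With $v=u^{\ot m}$ we obtain density operators
\begin{equation}\label{eq-Dm}
D_m=\Phi^m\big(|\Omega\ra\la\Omega|\big)=N^{-m}\sum_{I,I'}|\Psi(v_{II'})\ra\la\Psi(v_{II'})|,
\end{equation}
which we regard as operators on $\cF$.

\subsection{Subexponential growth}

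The rank of $D_m$ may be exponential in $m$. We will see that $D_m$ nevertheless has only $O(m)$ particles on average, and that almost all of them are in slowly varying modes. The computation in the next lemma is the one used for cascaded systems in quantum optics \cite{Car,Gar}.

\begin{lem}\label{lem-cascade}
Let $v=u^{\ot m}$. Then for all $b$
\[
\|\eta_b(v)\|_2\leq Cm^{1/2},\qquad\|\cL_v(\eta_b(v))\|_2\leq Cm .
\]
\end{lem}

\begin{proof}
Write $L_b=\eta_b(u)$. These matrices are traceless by \eqref{eq-derivation}. So $\eta_b(v)=\sum_kL_b^{(k)}$ is a sum of $m$ mutually orthogonal terms, and the first bound follows.

Let $Y\in B(H_u)$. Inserting the second formula of \eqref{eq-legs} in \eqref{eq-lindblad} gives
\begin{equation}\label{eq-cascade}
\cL_v(Y^{(k)})=\cL_u(Y)^{(k)}+\sum_{l>k}\sum_{b}\Big([Y,L_b]^{(k)}(L_b^*)^{(l)}+[L_b^*,Y]^{(k)}L_b^{(l)}\Big).
\end{equation}
Indeed, the terms in which no coefficient acts on the leg $k$ cancel by \eqref{eq-dissipative}. For $l<k$ the terms coupling the legs $l$ and $k$ are
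\[
\sum_b\Big(-L_b^{(l)}(L_b^*Y)^{(k)}-(L_b^*)^{(l)}(YL_b)^{(k)}+(L_b^*)^{(l)}(YL_b)^{(k)}+L_b^{(l)}(L_b^*Y)^{(k)}\Big)=0 .
\]
For $l>k$ they are
\[
\sum_b\Big(-(L_bY)^{(k)}(L_b^*)^{(l)}-(YL_b^*)^{(k)}L_b^{(l)}+(YL_b)^{(k)}(L_b^*)^{(l)}+(L_b^*Y)^{(k)}L_b^{(l)}\Big),
\]
as claimed.

Now take for $Y$ one of the $L_b$ and sum \eqref{eq-cascade} over $k$. The one-leg terms contribute at most $Cm$. In the two-leg terms both factors are traceless, so those belonging to different pairs $k<l$ are orthogonal. There are fewer than $m^2$ pairs, so these terms also contribute at most $Cm$.
\end{proof}

We use the Haar basis of $L^2([0,t])$. It consists of the constant function and, for each level $j\geq0$, of $2^j$ real functions of mean zero, each supported on an interval of length $2^{-j}t$. Tensoring it with the standard basis of $\bc^r$ gives an orthonormal basis of the one-particle space, whose elements we call \emph{modes}. Let $\mathsf N_f$ be the number operator of the mode $f$.

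\begin{lem}\label{lem-modes}
We have $\sum_f\Tr(D_m\mathsf N_f)\leq Cm$. For each mode $f$ of level $j$,
\[
\Tr(D_m\mathsf N_f)\leq C\,4^{-j}m^{3/2}.
\]
\end{lem}

\begin{proof}
Put $v=u^{\ot m}$ and $V_I=V_I^v$. Fix $b$ and put $L=\eta_b(v)$. For $s\in[0,t]$ let $G_b(s)$ be the matrix-valued function $\sigma\mapsto V_{[0,t]}(\sigma\cup\{(s,b)\})$. We measure such functions in the norm $\|G\|^2=\int\|G(\sigma)\|_2^2\,d\sigma$. By \eqref{eq-Dm} and the standard formulas for the number and annihilation operators on $\cF$ (see \cite{Lin}),
\[
\sum_f\Tr(D_m\mathsf N_f)=\sum_b\int_0^t\|G_b(s)\|^2ds,\qquad
\Tr(D_m\mathsf N_{\phi\ot e_b})=\Big\|\int_0^t\phi(s)G_b(s)\,ds\Big\|^2 ,
\]
where $\phi$ is any element of the Haar basis.

Splitting $\sigma$ at the time $s$ we have $G_b(s)=V_{[0,s]}LV_{[s,t]}$. So \eqref{eq-biisometry} gives $\|G_b(s)\|=\|L\|_2$, and the first claim follows from Lemma \ref{lem-cascade}. Similarly, for $s<s'$,
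\[
G_b(s)-G_b(s')=V_{[0,s]}\big(LV_{[s,s']}-V_{[s,s']}L\big)V_{[s',t]} .
\]
Lemmas \ref{lem-fock} and \ref{lem-cascade} now give
\begin{align*}
\|G_b(s)-G_b(s')\|^2&=\int\big\|LV_{[s,s']}(\sigma)-V_{[s,s']}(\sigma)L\big\|_2^2\,d\sigma
=2\operatorname{Re}\tr\Big(L^*\big(L-e^{(s'-s)\cL_v}(L)\big)\Big)\\
&\leq2(s'-s)\|L\|_2\|\cL_v(L)\|_2\leq C(s'-s)m^{3/2}.
\end{align*}
Let $\phi$ be of level $j$, supported on the interval $I$, and choose $s_0\in I$. As $\phi$ has mean zero and $\|\phi\|_{L^1}^2=|I|$,
\[
\Big\|\int\phi(s)G_b(s)\,ds\Big\|^2\leq|I|\,\sup_{s\in I}\|G_b(s)-G_b(s_0)\|^2\leq C|I|^2m^{3/2}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop-growth}
For all $m\geq2$ and $\delta\in(0,1)$ there is a projection $P_m$ on $\cF$ such that
\[
\Tr\big(D_m(1-P_m)\big)\leq\delta,\qquad\operatorname{rank}P_m\leq\exp\big(C\delta^{-1}m^{3/4}\log m\big).
\]
\end{prop}

\begin{proof}
Choose $j_0\geq1$ with $m^{3/4}\leq2^{j_0}<2m^{3/4}$. Give each mode of level $j\geq j_0$ the weight $\lambda_f=j$, and each of the remaining $r2^{j_0}$ modes the weight $\lambda_f=1/m$. Consider the positive operator $\mathsf E=\sum_f\lambda_f\mathsf N_f$, which is diagonal in the occupation number basis of $\cF$. By Lemma \ref{lem-modes},
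\[
\Tr(D_m\mathsf E)\leq C+Cm^{3/2}\sum_{j\geq j_0}j2^{-j}\leq Cm^{3/4}\log m .
\]
Since $\sum_j2^je^{-j}$ converges, we also have
\[
\log\Tr e^{-\mathsf E}=-r2^{j_0}\log(1-e^{-1/m})-r\sum_{j\geq j_0}2^j\log(1-e^{-j})\leq Cm^{3/4}\log m .
\]
Let $M=Cm^{3/4}\log m$ bound both quantities, and let $P_m$ be the spectral projection of $\mathsf E$ for $[0,M/\delta]$. The first assertion is Markov's inequality. The second follows from $P_m\leq e^{M/\delta}e^{-\mathsf E}$.
\end{proof}

\subsection{Singularity of Gaussian states}

\begin{tw}\label{thm-singular}
Let $\QG$ be a compact matrix quantum group which is not coamenable, and let $(\mu_t)_{t\geq0}$ be a Gaussian convolution semigroup on $\QG$. Then $\mu_t$ is purely non-tempered for every $t>0$. In particular $\mu_t$ has no density, and
\[
\|\mu_t-\nu\|_{C^u(\QG)^*}=2
\]
for the Haar state $\nu=h$, and for every other state $\nu$ of $C_r(\QG)$.
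\end{tw}

\begin{proof}
Let $e$ be the projection onto a closed $\pi$-invariant subspace of $\cF_0$, and suppose that the restriction $\pi_e$ of $\pi$ to it is tempered. We have to show that $e=0$.

\medskip
\textbf{A spectral gap}: as $\pi$ factors through a quantum subgroup of Kac type, the formula $\pi_e^c(a)=\overline{\pi_e(S(a)^*)}$ defines a $^*$-representation of $A$ on the conjugate space $\overline{e\cF}$. It satisfies $\pi_e^c(u_{ji})=\overline{\pi_e(u_{ij})}$. Identify the Hilbert--Schmidt operators on $e\cF$ with $e\cF\ot\overline{e\cF}$. Then $\Phi$ acts on them as
\[
\frac1N\sum_{i,j}\pi_e(u_{ij})\ot\overline{\pi_e(u_{ij})}=\frac1N(\pi_e\ot\pi_e^c)\big(\Delta(\chi_u)\big).
\]
By Fell's absorption principle $\Delta$ extends to a $^*$-homomorphism from $C_r(\QG)$ to $C_r(\QG)\ot_{\min}C^u(\QG)$. So the above operator has norm at most $\kappa=\|\chi_u\|_{C_r(\QG)}/N$, and $\kappa<1$ by \eqref{eq-kesten}. Since $eD_me=\Phi^m(|e\Omega\ra\la e\Omega|)$, we conclude that
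\begin{equation}\label{eq-HS}
\|eD_me\|_{HS}\leq\kappa^m,\qquad\Tr(eD_m)=\|e\Omega\|^2 .
\end{equation}

\medskip
\textbf{Comparison with growth}: fix $\delta\in(0,1)$ and let $P_m$ be as in Proposition \ref{prop-growth}. By the Cauchy--Schwarz inequality,
\[
\|e\Omega\|^2=\la D_m^{1/2},eD_m^{1/2}\ra_{HS}
\leq\|P_meD_m^{1/2}\|_{HS}+\|(1-P_m)D_m^{1/2}\|_{HS}
\leq\Tr(P_meD_me)^{1/2}+\sqrt\delta .
\]
By \eqref{eq-HS}, $\Tr(P_meD_me)\leq(\operatorname{rank}P_m)^{1/2}\kappa^m$, which tends to $0$ as $m\to\infty$. So $\|e\Omega\|^2\leq\sqrt\delta$ for every $\delta$, and $e\Omega=0$. The vector $\Omega$ is cyclic for $\pi$, so $e=0$.
\end{proof}

We now apply the results to the universal quantum groups, for which we use the notation of \cite{DFKS}.

\begin{cor}\label{cor-universal}
Let $F\in GL_d(\bc)$. Let $\QG=U_F^+$ with $d\geq2$, or $\QG=O_F^+$ with $F\bar F=\pm I$ and $d\geq3$. Then every Gaussian state on $\QG$ is singular with respect to the Haar state, so no Gaussian semigroup converges to $h$ in total variation. If $F=I_d$, then moreover no Gaussian generating functional has compact resolvent.
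\end{cor}

\begin{proof}
These quantum groups are not coamenable \cite{Ban97}, so Theorem \ref{thm-singular} applies. It also holds at $t=0$, since the counit is not tempered. For $F=I_d$ they are of Kac type and their von Neumann algebras are factors, see \cite{Ban97} and \cite{VV}. The representation and the cocycle of a Gaussian functional factor through the proper subgroup $K$, so the last claim follows from Theorem \ref{thm-factor}.
\end{proof}

This applies in particular to the noncommutative process on $O_4^+$ constructed in \cite{DFKS}, and to all the processes described in \cite{FFS2}. It is asked in \cite{FFS1,FFS2} whether the Gaussian processes topologically generate $U_d^+$ or $O_d^+$. Corollary \ref{cor-universal} does not depend on the answer: a Gaussian semigroup which converges weakly to the Haar state still stays at maximal total variation distance from it.

\subsection{Further remarks}

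Theorem \ref{thm-singular} and the first statement of Theorem \ref{thm-heat} hold for all compact quantum groups, whether or not they are matrix quantum groups. The algebra $\Pol(\QG)$ is the union of its finitely generated Hopf $^*$-subalgebras. Gaussianity and compactness pass to these, so a compact Gaussian semigroup is commutative on each of them. If $\QG$ is not coamenable, then one of these subalgebras is not coamenable either. Its reduced norm is the restriction of that of $C_r(\QG)$. A nonzero positive functional on $C_r(\QG)$ dominated by $\mu_t$ would thus restrict to one whose existence contradicts Theorem \ref{thm-singular}.

Theorem \ref{thm-singular} characterises non-coamenability, since on a coamenable quantum group every state extends to $C_r(\QG)$. In the coamenable case Theorem \ref{thm-heat} leaves open whether a non-classical Gaussian state $\mu_t$ can have a density for large $t$ only. We expect that it cannot, but our proof of Proposition \ref{prop-FC} needs compactness of the resolvent, and so uses arbitrarily small times.

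Finally, Lemma \ref{lem-cascade} relies on the fact that $\eta_b(u^{\ot m})$ is a sum of one-leg operators. This fails for most non-Gaussian cocycles, already when $\rho$ is a character different from $\Cou$. We do not know whether a L\'evy process on $O_d^+$ with a finite-dimensional representation $\rho$ can have a density.

\end{document}
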